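\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
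\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\Gb}{\overline G}
\newcommand{\back}{\backslash}

\title[A short proof of a weighted Sato--Tate law]{A short proof of the weighted vertical Sato--Tate law for Maa{\ss} forms on $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Comtat's theorem that the Satake parameters of Maa{\ss} cusp forms on $\GSp_4$, weighted by Whittaker coefficients, follow the Sato--Tate law as the squarefree level grows. Over the whole spectrum, the Kuznetsov formula shows that the parameter at $p$ becomes independent of the parameter at infinity. On the non-cuspidal spectrum these two parameters satisfy a relation, of the kind exploited by Lindenstrauss and Venkatesh. Hence the non-cuspidal spectrum is negligible, and no Whittaker coefficient of an Eisenstein series has to be computed or estimated.
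\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local parameters of an $L$-function of degree $1$ are tied to one another. For instance, an id\`ele class character of $\Q$ that is unramified at every prime is a power $|\cdot|^r$ of the norm, so its parameter $p^{-r}$ at a prime $p$ can be read off from its component at infinity. In higher degree, Eisenstein series inherit relations of this kind. By contrast, the parameters of a typical cusp form at different places are expected to be unrelated. The vertical distribution problem makes such expectations precise by fixing $p$ and letting the form run through a growing family.

For $\GL_2$ the unweighted problem leads to the $p$-adic Plancherel measure, by work of Sarnak~\cite{Sar}, Serre~\cite{Ser} and Conrey, Duke and Farmer~\cite{CDF}. With the weights of the Kuznetsov formula one finds the Sato--Tate measure instead; see Bruggeman~\cite{Bru}, and Knightly and Li~\cite{KL1} for the level aspect. Weighted results in higher rank include \cite{BBR,Zho} for $\GL_3$ and \cite{KST,Dic,KL2} for holomorphic Siegel modular forms. For Maa{\ss} forms on $\GSp_4$, orthogonality relations in the spectral aspect are proved in~\cite{CLM}, and the level aspect was settled by Comtat~\cite{Com2}. Our purpose is to reprove the two theorems of~\cite{Com2}.

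Fix a prime $p$, a diagonal matrix $t\in\GSp_4(\R)$ with positive entries, and a Paley--Wiener function $h$ as in \S\ref{sec:whole}. Let $\Pi$ be the spectrum of $L^2(\R_{>0}\GSp_4(\Q)\back\GSp_4(\A))$. We give $\pi\in\Pi$ the weight
\[
w_N(\pi)=h(\nu_\pi)\sum_{\varphi}|\W(\varphi)(t)|^2 .
\]
Here $\nu_\pi$ is the spectral parameter, $\W(\varphi)$ is the Whittaker coefficient, and $\varphi$ runs over an orthonormal basis of the vectors of $\pi$ that are spherical at infinity and fixed by a group $K_\fin(N)$ of level $N$. We write $s_p(\pi)$ for the Satake parameter at $p$ and $\ST$ for the Sato--Tate measure.

\begin{theorem}[Theorem~\ref{thm:whole}]\label{intro1}
Suppose that the groups $K_\fin(N)$ satisfy Assumption~\ref{ass:general}, as the Borel, Siegel, Klingen and paramodular groups do. Then every continuous Weyl-invariant function $g$ on $\C^\times\times\C^\times$ satisfies
\[
\lim_{\substack{N\to\infty\\ p\nmid N}}
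\frac{\int_\Pi w_N(\pi)\,g(s_p(\pi))\,d\pi}{\int_\Pi w_N(\pi)\,d\pi}=\int g\,d\ST .
\]
\end{theorem}

The main result is that, in squarefree level, the cusp forms alone obey the same law.

\begin{theorem}[Theorem~\ref{thm:cusp}]\label{intro2}
Suppose that the groups $K_\fin(N)$ satisfy Assumption~\ref{ass:squarefree}, as the same four families do for squarefree $N$. Let $\B(N)$ be an orthonormal basis of Hecke--Maa{\ss} cusp forms for $K_\fin(N)$. Then, for $g$ as above,
\[
\lim_{\substack{N\to\infty,\ p\nmid N\\ N\ \mathrm{squarefree}}}
\frac{\sum_{\varphi\in\B(N)}h(\nu_\varphi)\,|\W(\varphi)(t)|^2\,g(s_p(\varphi))}
{\sum_{\varphi\in\B(N)}h(\nu_\varphi)\,|\W(\varphi)(t)|^2}=\int g\,d\ST .
\]
\end{theorem}

Most of~\cite{Com2} is devoted to passing from the first theorem to the second. This is done there by estimating the Whittaker coefficients of Eisenstein series. It requires the evaluation of sixteen ramified local integrals, bounds for the Archimedean Jacquet integral, lower bounds for $L$-functions on the line $\Re(s)=1$, the Kuznetsov formula for $\GL_2$, and the non-genericity of the residual spectrum.

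We use none of these. Instead we attach to $\pi$ a second point $s_\infty(\pi)$ in the space of Satake parameters, by exponentiating $\nu_\pi$ to the base $p$, and we make two observations.
\begin{enumerate}
\item[(A)] The argument for Theorem~\ref{intro1} allows any Paley--Wiener function in place of $h$. It therefore shows that $s_\infty(\pi)$ and $s_p(\pi)$ become independent as $N\to\infty$.
\item[(B)] If $\pi$ is non-cuspidal of squarefree level, then $s_p(\pi)$ lies on a finite union of curves determined by $s_\infty(\pi)$. The reason is the remark on id\`ele class characters made at the start.
\end{enumerate}
Curves have Sato--Tate measure zero, so the non-cuspidal spectrum has no mass in the limit.

The idea behind (B) is due to Lindenstrauss and Venkatesh~\cite{LV}. They use relations between the parameters of Eisenstein series at different places to build operators with cuspidal image, and they deduce Weyl's law from the sparsity of the parameters that satisfy these relations. A related method of isolating the cuspidal spectrum appears in~\cite{BLZZ}. Our proof of (A) is a streamlined form of Comtat's proof of Theorem~\ref{intro1}, which rests on the relative trace formula of~\cite{KL1,Com1}; we give it in full. The contribution of this note is to combine the two.

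The results we quote are the standard facts on spherical representations, the Casselman--Shalika formula and the spectral expansion of the automorphic kernel. They are stated in \S\ref{sec:prelim}. The estimates of~\cite{Com2} do give more than Theorem~\ref{intro2} asserts, namely a power saving for the continuous spectrum. Our argument gives no rate.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The group}
Let $G=\GSp_4$ be the group of $4\times4$ matrices $x$ with ${}^\top xJx=\mu(x)J$ for an invertible scalar $\mu(x)$, where $J=\left[\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right]$. Let $Z$ be its centre and $\Gb=G/Z$. Put $K_\infty=G(\R)\cap \mathrm O(4)$ and $K_q=G(\Z_q)$ for each prime $q$. We use the Borel subgroup $B=TU$, where $T$ is the diagonal torus and $U$ consists of the elements of $G$ of the form
\[
u=\left[\begin{smallmatrix}1&a&*&*\\ &1&*&b\\ &&1&\\ &&-a&1\end{smallmatrix}\right].
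\]
We set $\psi(u)=\theta(a+b)$, with $\theta$ the standard character of $\A/\Q$. The Whittaker coefficient of an automorphic form $\varphi$ is
\[
\W(\varphi)(x)=\int_{[U]}\varphi(ux)\overline{\psi(u)}\,du,\qquad [U]=U(\Q)\back U(\A).
\]
The spaces $[U]$, $U(\Z_p)$ and $\Gb(\Z_p)$ have volume $1$.

The simple roots are $r_1=\epsilon_1-\epsilon_2$ and $r_2=2\epsilon_2$, and the other positive roots are $\epsilon_1+\epsilon_2$ and $2\epsilon_1$. The Weyl group $W$ is generated by the reflection $w_1$, which swaps $\epsilon_1$ and $\epsilon_2$, and the reflection $w_2$, which negates $\epsilon_2$. The cocharacters
\[
\xi_1(z)=\diag(z,z,1,1),\qquad \xi_2(z)=\diag(z,1,1,z)
\]
give a basis of the cocharacter lattice of $T/Z$. The image of $\xi_1$ is central in the Levi subgroup of the Siegel parabolic, and that of $\xi_1\xi_2$ is central in the Levi subgroup of the Klingen parabolic.

\subsection{Spectral and Satake parameters}\label{sec:parameters}
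The facts in this subsection may be found in \cite[Ch.~IV]{Hel} and \cite{Car,Mac}. Parabolic induction is always normalised. Put
\[
\Y=(\C^\times\times\C^\times)/W,\qquad \RR=\C[\alpha^{\pm1},\beta^{\pm1}]^W,
\]
where $W$ acts through $(\alpha,\beta)\mapsto(\alpha,\beta^{-1})$ and $(\alpha,\beta)\mapsto(\beta,\alpha)$.

Let $v\in\{\infty,p\}$. An irreducible representation $\pi_v$ of $\Gb(\Q_v)$ with a non-zero $K_v$-fixed vector is the spherical subquotient of $\Ind_B^G\chi_v$, for a character
\[
\chi_v\bigl(\diag(a_1,a_2,a_3/a_1,a_3/a_2)\bigr)=|a_1|_v^{\nu_1}|a_2|_v^{\nu_2}|a_3|_v^{-(\nu_1+\nu_2)/2}
\]
that is unique up to $W$. For $v=\infty$ the pair $\nu=(\nu_1,\nu_2)$ is the spectral parameter. At both places we attach to $\pi_v$ the point $s_v\in\Y$ represented by
\[
s(\nu)=\bigl(p^{-(\nu_1+\nu_2)/2},\,p^{-(\nu_1-\nu_2)/2}\bigr).
\]
Equivalently,
\begin{equation}\label{eq:parameters}
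s_p=\bigl(\chi_p(\xi_1(p)),\ \chi_p(\xi_2(p))\bigr),\qquad
s_\infty=\bigl(\chi_\infty(\xi_1(p))^{-1},\ \chi_\infty(\xi_2(p))^{-1}\bigr).
\end{equation}
Thus $s_p$ is the Satake parameter, that is, the class of $\diag(\alpha,\beta,\alpha^{-1},\beta^{-1})$ in the dual group $\Sp_4(\C)$.

If $\pi_v$ is unitary, then its spherical function is bounded and Hermitian. Since $-1\in W$, this places $s_v$ in the compact set
\[
\Y_0=\bigl\{s=(\alpha,\beta)\in\Y:\ \bar s=s\text{ in }\Y,\quad p^{-3/2}\le|\alpha|,|\beta|\le p^{3/2}\bigr\}.
\]
The elements of $\RR$ with real coefficients are real on $\Y_0$ and separate its points. By the Stone--Weierstrass theorem, $\RR\otimes\RR$ is therefore dense in $C(\Y_0\times\Y_0)$.

A \emph{Paley--Wiener function} is an entire function $H$ on $\C^2$ such that, for some $R$, one has $H(\nu)\ll_A(1+|\nu|)^{-A}e^{R|\Re\nu|}$ for all $A$. Test functions are supplied by the following two theorems.
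\begin{itemize}
\item (Helgason, Gangolli.) For each $W$-invariant Paley--Wiener function $H$ there is a bi-$K_\infty$-invariant $f_H\in C_c^\infty(\Gb(\R))$ that acts on the spherical vector of each $\pi_\infty$ by $H(\nu)$.
\item (Satake.) For each $g\in\RR$ there is a bi-$K_p$-invariant $f_g\in C_c^\infty(\Gb(\Q_p))$ that acts on the spherical vector of each $\pi_p$ by $g(s_p)$.
\end{itemize}

\subsection{The Sato--Tate measure}
The measure $\ST$ on $\Y_0$ is the image of the Haar probability measure of $\USp(4)$. In the coordinates $(e^{i\theta_1},e^{i\theta_2})$ with $0\le\theta_1\le\theta_2\le\pi$, it is\footnote{The constant printed in~\cite{Com2} is $4/\pi^2$. The case $g=1$ of the theorems shows that the probability measure is meant.}
\[
d\ST=\frac{16}{\pi^2}(\cos\theta_1-\cos\theta_2)^2\sin^2\theta_1\sin^2\theta_2\,d\theta_1\,d\theta_2 .
\]
It enters through the following well-known identity.

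\begin{lemma}\label{lem:CS}
For $g\in\RR$ we have $\int_{U(\Q_p)}f_g(u)\psi(u)\,du=\int g\,d\ST$.
\end{lemma}

\begin{proof}
By Casselman and Shalika~\cite{CS}, each $s$ in the support of $\ST$ has a right $K_p$-invariant Whittaker function $\W_s$ on $\Gb(\Q_p)$ with the following properties. It transforms on the left by $\psi$, and $f_g$ acts on it by $g(s)$. For a cocharacter $\lambda$ of $T/Z$, the value $\W_s(\lambda(p))$ is $\delta_B(\lambda(p))^{1/2}\tr_\lambda(s)$ if $\lambda$ is dominant, and $0$ otherwise. Here $\delta_B$ is the modulus character and $\tr_\lambda$ is the irreducible character of $\Sp_4(\C)$ of highest weight $\lambda$. As $\W_s(1)=1$, the Iwasawa decomposition gives
\[
g(s)=\int_{\Gb(\Q_p)}f_g(x)\W_s(x)\,dx
=\sum_{\lambda\text{ dominant}}\delta_B(\lambda(p))^{-1/2}\tr_\lambda(s)\int_{U(\Q_p)}f_g(u\lambda(p))\psi(u)\,du .
\]
The sum is finite. On integrating against $\ST$, orthogonality of characters leaves only $\lambda=0$.
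\end{proof}

\subsection{The spectral expansion}\label{sec:spectral}
Let $(\Pi,d\pi)$ be the measure space in Langlands' decomposition of $L^2(\R_{>0}G(\Q)\back G(\A))$; see~\cite{Lan,MW}. The measure is the counting measure on the discrete spectrum, where representations are repeated according to multiplicity. Vectors in the continuous spectrum are identified with their Eisenstein series, and carry the inner product of the induced representation. We write $\Pi_\cusp$ for the cuspidal part of $\Pi$, and $\Pi_\omega$ for the part with central character $\omega$. We need two facts.

First, every $\pi\in\Pi\setminus\Pi_\cusp$, whether continuous or residual, is a subquotient of $\Ind_P^G\sigma$. Here $P$ is a proper standard parabolic subgroup, and $\sigma$ is an irreducible, not necessarily unitary, automorphic representation of its Levi subgroup.

Second, let $K_\fin\subset G(\A_\fin)$ be a compact open subgroup, and let $\B_\pi$ be an orthonormal basis of the finite-dimensional space $\pi^{K_\infty K_\fin}$. Let $\omega$ be a character of $Z(\Q)Z(\R)\back Z(\A)$. Suppose that $f$ is smooth on $G(\A)$, bi-$K_\infty K_\fin$-invariant and compactly supported modulo the centre, and that it transforms under the centre by $\overline\omega$. Then
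\begin{equation}\label{eq:kernel}
\sum_{\gamma\in\Gb(\Q)}f(x^{-1}\gamma y)=\int_{\Pi_\omega}\sum_{\varphi\in\B_\pi}(\pi(f)\varphi)(x)\,\overline{\varphi(y)}\,d\pi .
\end{equation}
Moreover, the integral over $\Pi_\omega$ of the absolute value of the inner sum is bounded for $x,y$ in compact sets. See \cite[\S4, in particular Lemma~4.4]{Art}.

Finally, let $\pi\in\Pi_\omega$ have a non-zero vector fixed by $K_\infty K_p$. Then $\omega_\infty$ is trivial, because $-1\in K_\infty$, and $\omega_p$ is unramified. For each such $\omega$ we choose an unramified character $\eta_\omega$ of $\Q_p^\times$ with $\eta_\omega^2=\omega_p$, taking $\eta_\omega=1$ if $\omega_p=1$. We define $\nu_\pi$ and $s_\infty(\pi)$ to be the parameters of $\pi_\infty$, and $s_p(\pi)$ to be the parameter of $\pi_p\otimes(\overline{\eta}_\omega\circ\mu)$, which has trivial central character. If $\pi$ is a reducible induced representation, we use its spherical constituents. Our results hold for every choice of the $\eta_\omega$.

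\section{Equidistribution over the whole spectrum}\label{sec:whole}

From now on $N$ is coprime to $p$. For $x\in G$, let $C(x)$ denote the lower left $2\times2$ block of $x$.

\begin{assumption}\label{ass:general}
The group $K_\fin(N)=\prod_qK_q(N)$ is compact and open in $G(\A_\fin)$, and
\begin{enumerate}
\item $K_p(N)=K_p$;
\item $C(x)_{11}$ and $\det C(x)$ lie in $N\hat\Z$ for every $x\in K_\fin(N)$.
\end{enumerate}
\end{assumption}

Put $K(N)=K_\infty K_\fin(N)$. With $\B_\pi$ an orthonormal basis of $\pi^{K(N)}$, set
\[
b_N(\pi)=\sum_{\varphi\in\B_\pi}|\W(\varphi)(t)|^2,\qquad w_N(\pi)=h(\nu_\pi)\,b_N(\pi).
\]
Representations with no non-zero $K(N)$-fixed vector have weight $0$ and are ignored. As in~\cite[\S3]{Com2}, we take $h$ to be a $W$-invariant Paley--Wiener function such that $h(\nu_\pi)\ge0$ for all $\pi$, and such that $\int_\Pi w_N\,d\pi>0$ for all large $N$.

\begin{remark}\label{rem:assumption}
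Condition (2) is part of \cite[Assumption~3.1]{Com2}, whose other parts we shall not need. Condition (1) is implicit there in the use of Satake parameters. It is enough that (1) hold after conjugating $K_\fin(N)$ by some $u\in U(\A_\fin)$. Indeed, $C(x)_{11}$ and $\det C(x)$ are invariant under left and right multiplication by $U$, and $b_N$ is unchanged because $\W(\pi(u)\varphi)(t)=\psi(u)\W(\varphi)(t)$.
\end{remark}

\begin{theorem}\label{thm:whole}
Under Assumption~\ref{ass:general}, every continuous function $g$ on $\Y$ satisfies
\[
\lim_{N\to\infty}\frac{\int_\Pi w_N(\pi)\,g(s_p(\pi))\,d\pi}{\int_\Pi w_N(\pi)\,d\pi}=\int g\,d\ST .
\]
\end{theorem}

We deduce this from an exact identity in which the Archimedean test function is left free.

\begin{proposition}\label{prop:identity}
Let $H$ be a $W$-invariant Paley--Wiener function and let $g\in\RR$. Under Assumption~\ref{ass:general}, for all $N$ large in terms of $H$, $g$, $t$ and $p$, we have
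\[
\int_\Pi H(\nu_\pi)\,g(s_p(\pi))\,b_N(\pi)\,d\pi=\int_\Pi H(\nu_\pi)\,b_N(\pi)\,d\pi\cdot\int g\,d\ST ,
\]
and the integrals converge absolutely.
\end{proposition}

\begin{proof}
The central characters that occur are trivial on $Z(\Q)Z(\R)$ and on $Z(\A)\cap K(N)$, so they are finite in number. It suffices to prove the identity on each $\Pi_\omega$, with a threshold for $N$ that does not depend on $\omega$.

Let $f=f_H\cdot(\overline{\eta}_\omega\circ\mu)f_g\cdot f^p$, where the three factors are functions on $G(\R)$, $G(\Q_p)$ and $G(\A_\fin^p)$. The last factor is supported on $Z(\A^p_\fin)\prod_{q\ne p}K_q(N)$. Its value at $zk$ is $\overline\omega(z)$ divided by the volume of this support modulo the centre. Then $\pi(f)$ acts on $\pi^{K(N)}$ by the scalar $H(\nu_\pi)g(s_p(\pi))$.

In~\eqref{eq:kernel} take $x=u_1t$ and $y=u_2t$, and integrate against $\overline{\psi(u_1)}\psi(u_2)$ over the compact space $[U]^2$. By Fubini's theorem and unfolding,
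\[
\int_{\Pi_\omega}H(\nu_\pi)g(s_p(\pi))b_N(\pi)\,d\pi=\sum_{\gamma\in U(\Q)\back\Gb(\Q)/U(\Q)}I_\gamma ,
\]
the left side being absolutely convergent. Here
\[
I_\gamma=\int_{U_\gamma(\Q)\back U(\A)^2}f(t^{-1}u_1^{-1}\gamma u_2t)\,\overline{\psi(u_1)}\psi(u_2)\,du_1\,du_2
\]
and $U_\gamma=\{(\gamma u\gamma^{-1},u):u\in U\cap\gamma^{-1}U\gamma\}$. By the Bruhat decomposition we may take $\gamma=\delta w$, with $\delta\in(T/Z)(\Q)$ and $w$ a representative of an element of $W$. We show that $I_\gamma=0$ for $\gamma\neq1$ when $N$ is large.

\emph{The three longest Weyl elements.} Consider the functions
\[
\Delta_1(x)=C(x)_{11}^2/\mu(x),\qquad \Delta_2(x)=\det C(x)/\mu(x).
\]
They are invariant under $Z$, and under $U$ on both sides. Suppose that $I_\gamma\ne0$, so that $f(t^{-1}u_1^{-1}\gamma u_2t)\neq 0$ for some $u_1,u_2$. Since $f_H$ and $f_g$ have compact support modulo the centre, $|\Delta_i(\gamma)|_\infty|\Delta_i(\gamma)|_p\le c$ for a constant $c=c(H,g,t,p)$. At a prime $q\ne p$ the multiplier is a unit on the compact group $K_q(N)$, so Assumption~\ref{ass:general} gives $|\Delta_i(\gamma)|_q\le|N|_q$. Hence $\prod_v|\Delta_i(\gamma)|_v\le c/N$. For $N>c$, the product formula forces $\Delta_1(\gamma)=\Delta_2(\gamma)=0$.

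Now $\Delta_1(\delta w)\ne0$ if $w\epsilon_1=-\epsilon_1$, and $\Delta_2(\delta w)\neq0$ if $w(\epsilon_1+\epsilon_2)=-(\epsilon_1+\epsilon_2)$. This rules out $w_1w_2w_1$, $w_2w_1w_2$ and the longest element.

\emph{The other terms with $\gamma\neq1$.} Integrating first over $U_\gamma(\Q)\back U_\gamma(\A)$, we see that $I_\gamma=0$ unless
\begin{equation}\label{eq:relevant}
\psi(\gamma u\gamma^{-1})=\psi(u)\qquad\text{for all }u\in U(\A)\cap\gamma^{-1}U(\A)\gamma .
\end{equation}
We have
\[
w_1r_2=w_2w_1r_2=2\epsilon_1,\qquad w_2r_1=w_1w_2r_1=\epsilon_1+\epsilon_2 .
\]
So each of $w_1$, $w_2w_1$, $w_2$, $w_1w_2$ sends some simple root to a positive root that is not simple. As $\psi$ is non-trivial on the first root group and trivial on the second, \eqref{eq:relevant} fails. If $w=1$, then \eqref{eq:relevant} gives $r_1(\delta)=r_2(\delta)=1$, and so $\gamma=1$.

\emph{The identity term.} Since $\mu=1$ on $U$, Lemma~\ref{lem:CS} gives
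\begin{equation}\label{eq:main}
I_1=\int_{U(\R)}f_H(t^{-1}ut)\psi(u)\,du\cdot\int_{U(\A_\fin^p)}f^p(u)\psi(u)\,du\cdot\int g\,d\ST .
\end{equation}
The first two factors do not depend on $g$. Comparing with the case $g=1$ finishes the proof.
\end{proof}

\begin{remark}
Formula~\eqref{eq:main} also shows that a suitable $h$ exists for the four families named in the introduction. For these groups only $\omega=1$ occurs, and the second factor in~\eqref{eq:main} is positive. Choose $f_h=f_0*f_0^*$, where $f_0\ge0$ is smooth, non-zero, bi-$K_\infty$-invariant and supported close to the image of $K_\infty$. Then $h(\nu_\pi)\ge0$. The first integrand in~\eqref{eq:main} is supported near $u=1$, so its integral has positive real part.
\end{remark}

For large $N$, let $m_N$ be the image of the probability measure $w_N(\pi)\,d\pi/\int_\Pi w_N\,d\pi$ under the map
\[
\pi\longmapsto(s_\infty(\pi),s_p(\pi))\in\Y_0\times\Y_0 .
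\]
Since $\Y_0\times\Y_0$ is compact and metrisable, every subsequence of $(m_N)$ has a further subsequence that converges weakly to a probability measure.

\begin{corollary}\label{cor:product}
Every weak limit point of $(m_N)$ has the form $m'\otimes\ST$, for a probability measure $m'$ on $\Y_0$.
\end{corollary}

\begin{proof}
Let $g',g\in\RR$. The function $g'(s(\nu))$ is $W$-invariant, and it is a finite linear combination of exponentials of real linear forms in $\nu$. Hence $H(\nu)=h(\nu)g'(s(\nu))$ is a $W$-invariant Paley--Wiener function. For this $H$, Proposition~\ref{prop:identity} says that
\[
\int g'\otimes g\,dm_N=\int g'\otimes1\,dm_N\cdot\int g\,d\ST
\]
for all large $N$. Thus a limit point $m$, with first marginal $m'$, agrees with $m'\otimes\ST$ on $\RR\otimes\RR$. This space is dense in $C(\Y_0\times\Y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
The quotient in the theorem is $\int1\otimes g\,dm_N$. It is bounded, and by Corollary~\ref{cor:product} its only limit point is $\int g\,d\ST$.
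\end{proof}

\section{The continuous and residual spectrum}\label{sec:noncusp}

We now locate the non-cuspidal spectrum inside $\Y_0\times\Y_0$. For $s=(\alpha,\beta)\in\Y$, the set
\[
e(s)=\bigl\{\alpha^{\pm1},\ \beta^{\pm1},\ (\alpha\beta)^{\pm1},\ (\alpha/\beta)^{\pm1}\bigr\}
\]
does not depend on the representative of the $W$-orbit. Define
\[
\E=\{(s',s)\in\Y_0\times\Y_0:\ e(s')\cap e(s)\ne\varnothing\}.
\]

\begin{lemma}\label{lem:null}
The set $\E$ is closed, and $(m'\otimes\ST)(\E)=0$ for every probability measure $m'$ on $\Y_0$.
\end{lemma}

\begin{proof}
On representatives, the condition defining $\E$ says that one of finitely many equalities between monomials holds, so $\E$ is closed. For fixed $s'$, it requires $s=(\alpha,\beta)$ to satisfy one of finitely many equations $\alpha^i\beta^j=c$ with $(i,j)\ne(0,0)$. Each such equation cuts out a Lebesgue null subset of the torus $|\alpha|=|\beta|=1$, and hence a $\ST$-null set. Now apply Fubini's theorem.
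\end{proof}

Let $B(N)$ be the group of elements of $G(\hat\Z)$ whose reduction modulo $N$ lies in $B(\Z/N\Z)$.

\begin{proposition}\label{prop:relation}
Let $N$ be squarefree and coprime to $p$. If $\pi\in\Pi\setminus\Pi_\cusp$ has a non-zero vector fixed by $K_\infty B(N)$, then $(s_\infty(\pi),s_p(\pi))\in\E$.
\end{proposition}

\begin{proof}
The central character of $\pi$ is trivial, since $Z(\hat\Z)\subset B(N)$ and $Z(\A)=Z(\Q)Z(\R)Z(\hat\Z)$. Write $\pi$ as a subquotient of $\Ind_P^G\sigma$ as in \S\ref{sec:spectral}. Let $M$ be the Levi subgroup of $P$ and $\omega_\sigma$ the central character of $\sigma$. Put $\xi=\xi_1\xi_2$ if $P$ is the Klingen parabolic, and $\xi=\xi_1$ otherwise. Then $\xi$ maps into the centre of $M$, so $\vartheta=\omega_\sigma\circ\xi$ is a character of $\Q^\times\back\A^\times$.

We first show that $\vartheta$ is unramified at every prime. Taking invariants under a compact group is exact, so $\Ind_P^G\sigma$ contains a non-zero function $\Phi$, with values in the space of $\sigma$, that is right invariant under $K_\infty B(N)$. Because $N$ is squarefree, the Iwasawa decomposition and the Bruhat decomposition over the fields $\F_q$, for $q\mid N$, give
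\[
G(\A)=\bigcup_{w}P(\A)\,w\,K_\infty B(N).
\]
Here $w=(w^{(q)})_{q\mid N}$ runs over tuples of Weyl representatives $w^{(q)}\in K_q$. Hence $\Phi(w)\ne0$ for one such $w$. For $z\in\hat\Z^\times$ we have $w^{-1}\xi(z)w\in T(\hat\Z)\subset B(N)$, and therefore
\[
\vartheta(z)\Phi(w)=\Phi(\xi(z)w)=\Phi(w).
\]
So $\vartheta$ is trivial on $\hat\Z^\times$. Evaluating it at the principal id\`ele $p$, we obtain
\begin{equation}\label{eq:relation}
\vartheta_\infty(p)\,\vartheta_p(p)=1 .
\end{equation}

Now let $v\in\{\infty,p\}$. As $\Phi$ is $K_v$-invariant, $\sigma_v$ has a non-zero vector fixed by $K_v\cap M(\Q_v)$. It is thus the spherical subquotient of $\Ind_{B\cap M}^M\chi_v$, for a character $\chi_v$ of $T(\Q_v)$ that is trivial on $K_v\cap T(\Q_v)$. Comparing central characters gives $\chi_v\circ\xi=\vartheta_v$. By induction in stages, $\chi_v$ is also a character attached to $\pi_v$ in the sense of \S\ref{sec:parameters}.

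Let $(\alpha_v,\beta_v)$ be the representative of $s_v(\pi)$ given by~\eqref{eq:parameters}. Then \eqref{eq:relation} reads $\alpha_p=\alpha_\infty$ if $\xi=\xi_1$, and $\alpha_p\beta_p=\alpha_\infty\beta_\infty$ if $\xi=\xi_1\xi_2$. In either case $e(s_\infty(\pi))$ meets $e(s_p(\pi))$.
\end{proof}

\section{Equidistribution over the cuspidal spectrum}\label{sec:cusp}

\begin{assumption}\label{ass:squarefree}
The level $N$ is squarefree, and $K_\fin(N)$ satisfies Assumption~\ref{ass:general} and contains a $G(\A_\fin)$-conjugate of $B(N)$.
\end{assumption}

This covers \cite[Assumption~5.1]{Com2}, which asks that $u_0^{-1}B(N)u_0\subset K_\fin(N)$ for some $u_0\in U(\A_\fin)$. In that situation the $p$-component of $u_0K_\fin(N)u_0^{-1}$ contains the maximal compact subgroup $K_p$. It therefore equals $K_p$, and Remark~\ref{rem:assumption} applies.

\begin{theorem}\label{thm:cusp}
Under Assumption~\ref{ass:squarefree}, as $N\to\infty$ we have
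\[
\varepsilon_N:=\frac{\int_{\Pi\setminus\Pi_\cusp}w_N(\pi)\,d\pi}{\int_\Pi w_N(\pi)\,d\pi}\longrightarrow0,
\]
and every continuous function $g$ on $\Y$ satisfies
\[
\frac{\sum_{\pi\in\Pi_\cusp}w_N(\pi)\,g(s_p(\pi))}{\sum_{\pi\in\Pi_\cusp}w_N(\pi)}\longrightarrow\int g\,d\ST .
\]
The same limit holds with $\Pi_\cusp$ replaced by the full discrete spectrum.
\end{theorem}

\begin{proof}
If $w_N(\pi)\ne0$, then $\pi$ has a non-zero $K(N)$-fixed vector, and a translate of this vector is fixed by $K_\infty B(N)$. Since $w_N\ge0$, Proposition~\ref{prop:relation} gives $0\le\varepsilon_N\le m_N(\E)$.

Any subsequence of levels has a further subsequence along which $m_N$ converges weakly. By Corollary~\ref{cor:product} the limit has the form $m'\otimes\ST$. As $\E$ is closed, the portmanteau theorem and Lemma~\ref{lem:null} show that, along this subsequence,
\[
\limsup m_N(\E)\le(m'\otimes\ST)(\E)=0 .
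\]
Hence $\varepsilon_N\to0$.

Divide the numerator and the denominator of the second quotient by $\int_\Pi w_N\,d\pi$. The quotient becomes
\[
\frac{\int1\otimes g\,dm_N+O\bigl(\varepsilon_N\sup_{\Y_0}|g|\bigr)}{1+O(\varepsilon_N)},
\]
and the same expression is valid for the discrete spectrum. By Theorem~\ref{thm:whole} it tends to $\int g\,d\ST$.
\end{proof}

Theorem~\ref{intro2} is the same statement, with the sum over $\Pi_\cusp$ written out in an orthonormal basis of Hecke--Maa{\ss} cusp forms.

\begin{remark}
Squarefreeness was used only to show that $\vartheta$ is unramified. For general $N$, the right side of~\eqref{eq:relation} is replaced by a root of unity whose order may grow with $N$. The argument then no longer applies, and we make no claim about the cuspidal spectrum in that case.
\end{remark}

\end{document}
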